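\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cc}{\operatorname{curl}^T\!\operatorname{curl}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[The critical growth for elastic shells]{The critical growth for elastic shells with incompatible strains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A shell of thickness $h$ and depth $h^\alpha$, $0\le\alpha<1$, undergoes growth of order $h^a$ within its mid-surface and acquires a spontaneous curvature of order $h^b$. Lewicka, Mahadevan and Pakzad found the $\Gamma$-limit of its energy for $(a,b)=(2,1)$. Formally, a linear bending model should apply whenever $\theta=\min\{b,a-b\}>\alpha$. We prove that it applies to almost every shape without flat points, in every family $v_0+\lambda|x|^2/2$, if and only if $\theta>(1+\alpha)/2$. Below this threshold, and for $a\le 2b$, the model fails on an open set of shapes, where the scaled minimal energy diverges for a dense set of smooth growth tensors. The obstruction is a pair of closed asymptotic curves, and it leads to the energy scaling $h^{2a+1-\alpha+o(1)}$.
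\end{abstract}

\maketitle

\section{Introduction}

A leaf or a petal whose parts grow at different rates may respond by stretching, which is expensive, or by bending, which is cheap. A curved lamina has an advantage over a flat one, because a normal displacement changes its metric already at first order. One therefore expects a typical shell to absorb a small in-plane growth at no cost, and to choose its shape by minimizing bending alone. This paper determines how much growth can be absorbed in this way.

The variational derivation of such models rests on the work of Friesecke, James and M\"uller \cite{FJM1,FJM2}, extended to shells in \cite{LMoP1}. Lewicka, Mahadevan and Pakzad \cite{LMP} treated growing shells of depth $h^\alpha$ with the growth tensor $\Id+h^2\epsilon_g+hx_3\kappa_g$, at the energy level $h^4$. For $\alpha<1$ their limit is posed on infinitesimal isometries. They reduced it to pure bending for elliptic shapes and for developable shapes without flat regions. They expected the same for generic shapes, and proposed to let the two growth exponents vary.

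At energy levels $h^\beta$ with $2<\beta<4$, and without growth, the bending model has been derived under structural assumptions: for elliptic surfaces \cite{LMoP2}, developable surfaces \cite{HLP}, a class of hyperbolic surfaces \cite{Yao}, and a class of annuli of mixed type \cite{CY}. For smooth surfaces in these classes it holds for all $\beta>2$. See \cite{LP} for a conjecture on general surfaces, and \cite{LMP2,JL} for other shallow regimes. These results suggest that the bending model should hold for generic shells in the whole range where it makes formal sense. We show that this is false, and we find the exact threshold.

\medskip

In Section 2 we introduce the three-parameter problem and state the main theorem. Section 3 extends the $\Gamma$-limit of \cite{LMP} up to the threshold, for almost every shape. Section 4 shows that this statement fails at the threshold and beyond it. Section 5 contains our principal result: beyond the threshold the model fails on an \emph{open} set of shapes, so that no other notion of genericity can restore it. In Section 6 we find the energy scaling that takes over, and Section 7 lists what is left open. The longer proofs are in the Appendices.

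\medskip

Several ideas are borrowed. Averaging a resolvent over the spectral parameter is classical \cite{BE,RJLS}, as are the complex combination of membrane and bending operators \cite{Nov} and quadratic normal forms \cite{Sh}. Single-harmonic bendings of surfaces of revolution appear in \cite{CV}, and the stiffening effect of planar parabolic curves is discussed in \cite{AP,AS}. Closed asymptotic curves on graphs go back to Kovaleva, Panov and Arnold; see \cite{GR}, where a convexity argument like that of Lemma \ref{lem:band} is also used. Their role here is analogous to that of attractors for internal waves \cite{CS,DZ}.

\section{Preliminaries and scaling limits}

Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain. A \emph{shape} is a function $v_0\in\mathcal C^\infty(\bar\Omega)$. A \emph{flat point} is a point of $\bar\Omega$ where $\nabla^2v_0=0$. Shapes without flat points form an open set. This set is dense, since $\nabla^2v_0(\bar\Omega)$ has measure zero in $\R^{2\times2}_{sym}$.

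Fix $0\le\alpha<1$ and put $\gamma=h^\alpha$. Let $\phi(x)=(x,\gamma v_0(x))$, with upward unit normal $\vec n$, and let $\omega=1+\gamma^2|\nabla v_0|^2$. The shell $(S_\gamma)^h$ is the image of $\Omega\times(-h/2,h/2)$ under $\tilde\phi=\phi+x_3\vec n$. Given smooth $\epsilon_g,\kappa_g:\bar\Omega\to\R^{3\times3}$, set
$$q^h\circ\tilde\phi=\Id+h^a\epsilon_g+h^bx_3\kappa_g,\qquad
I^h(u)=\frac1h\int_{(S_\gamma)^h}W\big(\nabla u\,(q^h)^{-1}\big)$$
for $u\in W^{1,2}((S_\gamma)^h,\R^3)$. The density $W$ is $\mathcal C^2$ near $SO(3)$, and
$$W(R)=0,\quad W(RF)=W(F),\quad W(F)\ge c\,\mathrm{dist}^2(F,SO(3))\qquad\forall R\in SO(3).$$
We write $I^h(u;O)$ for the energy stored over $O\subset\Omega$. The norm of $W^{k,2}$ is $\|\cdot\|_k$, and for $k<0$ this is the norm of the dual of $W_0^{-k,2}$. We use the parameters
$$\delta=h^b,\qquad \tau=h^{1-\alpha},\qquad \varepsilon=h^{b-\alpha},\qquad \eta=h^{a-b-\alpha},$$
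$$\theta=\min\{b,a-b\},\qquad\theta_*=\frac{1+\alpha}2.$$
Except in Section 6 we assume $\theta>\alpha$, which means that $\varepsilon,\eta\to0$. Note that $\theta>\theta_*$ exactly when $\max\{\varepsilon,\eta\}/\sqrt\tau$ is a positive power of $h$.

\medskip

A bar will denote the limit as $h\to0$. Thus $\bar\gamma=1$ if $\alpha=0$, and $\bar\gamma=0$ otherwise. Let
$$Lv=\cof\nabla^2v_0:\nabla^2v,\qquad\mathcal V=\{v\in W^{2,2}(\Omega);\ Lv=0\}.$$
With $\mathcal Q_3(K)=D^2W(\Id)(K,K)$ and $\mathcal Q_2(x,F)=\min\{\mathcal Q_3(K);\ \sym(\nabla\bar\phi^TK\nabla\bar\phi)=F\}$, the bending energy is
$$\mathcal I(v)=\frac1{24}\int_\Omega\mathcal Q_2\Big(x,\sqrt{\bar\omega}\,\nabla^2v+\nabla\bar\phi^T(\sym\kappa_g)\nabla\bar\phi\Big)\sqrt{\bar\omega}\,dx,\qquad v\in\mathcal V.$$
For $\alpha>0$ it equals $\frac1{24}\int_\Omega\mathcal Q_2(\nabla^2v+(\sym\kappa_g)_{tan})$, as in \cite[Theorem 4.6]{LMP}. For $\alpha=0$ it is the bending term of the functional $\mathcal I_4$ of \cite{LMP}.

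We write $u^h\to v$ if, after composing each $u^h$ with a rigid motion, the displacements
$$V^h=\delta^{-1}\Big(\fint_{-h/2}^{h/2}u^h\circ\tilde\phi\,dx_3-\phi\Big)$$
converge in $W^{1,2}(\Omega,\R^3)$ to a field $V$ with $V_3=v$. The lower bound is standard and holds for every shape.

\begin{theorem}\label{th:liminf}
If $I^h(u^h)\le Ch^{2+2b}$, then along a subsequence $u^h\to v\in\mathcal V$. For any such limit and any open $O\subset\Omega$,
$$\liminf_{h\to0}h^{-2-2b}I^h(u^h;O)\ge\mathcal I(v;O).$$
\end{theorem}

A \emph{recovery sequence} for $v$ is a family $u^h\to v$ with $h^{-2-2b}I^h(u^h)\to\mathcal I(v)$. We say that \emph{the bending model holds} for a shape if, for all smooth $\epsilon_g$ and $\kappa_g$, every $v\in\mathcal V$ has a recovery sequence. In that case $\mathcal I$ is the $\Gamma$-limit of $h^{-2-2b}I^h$. Put
$$v_\lambda=v_0+\tfrac\lambda2|x|^2.$$
Theorems \ref{th:ae}, \ref{th:hat} and \ref{th:open} below, with Lemma \ref{lem:band}, give the following.

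\begin{theorem}\label{th:main}
Let $0\le\alpha<1$ and $\theta>\alpha$. The following are equivalent.
\begin{itemize}
\item[(i)] $\theta>(1+\alpha)/2$.
\item[(ii)] For every shape $v_0$, and almost every $\lambda$ such that $v_\lambda$ has no flat point, the bending model holds for $v_\lambda$.
\end{itemize}
If $\theta<(1+\alpha)/2$ and $a\le2b$, the bending model fails on a nonempty $\mathcal C^3$-open set of shapes.
\end{theorem}

The setting of \cite{LMP} has $\theta=1$, and there (i) is the condition $\alpha<1$.

\medskip

The proofs take place on the mid-surface. Let $q_0=\Id+h^a\epsilon_g$ and $G^h=\nabla\phi^T(\sym\epsilon_g+\frac12h^a\epsilon_g^T\epsilon_g)\nabla\phi$. For $V:\Omega\to\R^3$ define
$$e(V)=\gamma^{-1}\sym\nabla(V_1,V_2)+\sym(\nabla V_3\otimes\nabla v_0),\qquad
E(V)=e(V)+\tfrac\varepsilon2\nabla V^T\nabla V-\eta G^h.$$
The deformation $y=\phi+\delta V$ satisfies
\begin{equation}\label{eq:metric}
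\nabla y^T\nabla y-(q_0\nabla\phi)^T(q_0\nabla\phi)=2\gamma\delta E(V).
\end{equation}
With $\cc B=\partial_{22}B_{11}+\partial_{11}B_{22}-2\partial_{12}B_{12}$, we have
\begin{equation}\label{eq:gauss}
-\cc E(V)=LV_3+\varepsilon D(V)+\eta f^h,\qquad D(V)=\sum_{k=1}^3\det\nabla^2V_k.
\end{equation}
Here $f^h=\cc G^h=f+O(h^c)$ uniformly, with $c>0$ and
$$f=\cc\big(\nabla\bar\phi^T(\sym\epsilon_g)\nabla\bar\phi\big).$$
The next two lemmas are proved, with Theorem \ref{th:liminf}, in Appendix A.

\begin{lemma}\label{lem:down}
Let $u^h\to v$ and $I^h(u^h)\le C\delta^2h^2$. Then $\nabla V=A\nabla\bar\phi$ with $A\in W^{1,2}(\Omega,so(3))$. Let $\hat V$ be the mollification of $V^h$ at scale $h$. For open sets $O'\Subset O\subset\Omega$ we have $\hat V\rightharpoonup V$ in $W^{2,2}(O')$, and
$$\limsup_{h\to0}\int_{O'}|\nabla^2\hat V|^2+\frac{|E(\hat V)|^2}{\tau^2}\le C\limsup_{h\to0}\frac{I^h(u^h;O)}{\delta^2h^2}+C\int_O(1+|A|^2),$$
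with $C$ independent of $O$ and $O'$.
\end{lemma}

\begin{lemma}\label{lem:up}
If $Y^h\to V$ in $W^{2,2}(\Omega,\R^3)$ and $\|E(Y^h)\|_0=o(\tau)$, then $V_3$ has a recovery sequence.
\end{lemma}

\section{The bending model for almost every shell: $\theta>\theta_*$}

\begin{theorem}\label{th:ae}
For every shape $v_0$ there is a null set $\mathcal N\subset\R$, independent of $\alpha,a,b$, with the following property. If $\theta>\theta_*$, $\lambda\notin\mathcal N$ and $v_\lambda$ has no flat point, then the bending model holds for $v_\lambda$. For fixed exponents, $\mathcal N$ can be replaced by a set of Hausdorff dimension at most $\max\{0,(1-\theta)/(\theta-\alpha)\}$.
\end{theorem}

No sign condition is imposed on the Gauss curvature, and density of smooth infinitesimal isometries is not needed. The proof is in Appendix B. It uses two facts about the quadratic term in \eqref{eq:gauss}, which we also need for Section 5.

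First, writing $e=e(V)$, for $k=1,2$ we have
\begin{equation}\label{eq:chris}
\gamma^{-1}\partial_{ij}V_k+\partial_kv_0\,\partial_{ij}V_3+\partial_kV_3\,\partial_{ij}v_0=\partial_ie_{jk}+\partial_je_{ik}-\partial_ke_{ij}.
\end{equation}
Consequently
\begin{equation}\label{eq:DD}
\|D(V)-\mathcal D(V_3)\|_{L^1}\le C\|e\|_1\big(\|V_3\|_2+\|e\|_1\big),
\end{equation}
where
$$\mathcal D(z)=\omega\det\nabla^2z+\gamma^2(\nabla v_0\cdot\nabla z)Lz+\gamma^2|\nabla z|^2\det\nabla^2v_0.$$
Second, the top order part of $\mathcal D$ can be removed by a change of unknown.

\begin{lemma}\label{lem:nf}
On a compact set without flat points, put $\Theta=\omega\nabla^2v_0/|\nabla^2v_0|^2$ and $z'=\frac12\Theta\nabla z\cdot\nabla z$. For smooth $z$,
\begin{equation}\label{eq:nf}
\mathcal D(z)=-Lz'+\operatorname{div}\big((Lz)\Theta\nabla z\big)+\mathcal R(z).
\end{equation}
Here $\mathcal R(z)$ is a linear combination of the products $\partial_iz\,\partial_jz$ and $\partial_iz\,\partial_{jk}z$, with smooth coefficients bounded uniformly in $\gamma$.
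\end{lemma}

\begin{proof}
Let $H=\nabla^2v_0$ and $N=\nabla^2z$, and compute modulo terms of type $\mathcal R$. Then $\mathcal D(z)=\omega\det N$, and
$$Lz'=\Theta\nabla z\cdot\nabla(Lz)+\Theta:\big(N(\cof H)N\big).$$
Symmetric $2\times2$ matrices satisfy $N(\cof H)N=(\cof H:N)N-(\det N)H$. Since $\Theta:H=\omega$, the last term equals $(Lz)\,\Theta:N-\omega\det N$.
\end{proof}

\section{A shell with a planar parabolic curve: $\theta\le\theta_*$}

Translate $\Omega$ so that it contains $0$, and use polar coordinates $(r,\vartheta)$. Let $v_0=r^4/4$ and $\lambda=-R^2$, where $\bar B_R\subset\Omega$. These values of $\lambda$ fill an interval. The Hessian of $v_\lambda$ has radial eigenvalue $3r^2-R^2$ and angular eigenvalue $r^2-R^2$, so there are no flat points.

\begin{theorem}\label{th:hat}
Let $\theta\le\theta_*$ and consider the shape $v_\lambda$ above.
\begin{itemize}
\item[(i)] If $a\le2b$ and $\epsilon_g=r^2\operatorname{diag}(1,1,0)$, then $v=0$ has no recovery sequence.
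\item[(ii)] If $a\ge 2b$ and $\epsilon_g=0$, then the polynomial $v=(6r^6-5R^2r^4)\cos4\vartheta$ belongs to $\mathcal V$ and has no recovery sequence.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf 1.} Let $u^h$ be a recovery sequence for some $v$, and let $O_\rho=\{|r-R|<\rho\}$. Theorem \ref{th:liminf}, applied to $\Omega\setminus\bar O_{\rho}$, gives $\limsup(\delta h)^{-2}I^h(u^h;O_{\rho})\le\mathcal I(v;O_{\rho})$. By Lemma \ref{lem:down},
\begin{equation}\label{eq:ring}
\lim_{\rho\to0}\limsup_{h\to0}\Big(\|\hat V\|_{W^{2,2}(O_\rho)}+\tau^{-1}\|E(\hat V)\|_{L^2(O_\rho)}\Big)=0.
\end{equation}
Take a smooth $\chi$ with $\chi=1$ on $(-\infty,-1]$, $\chi=0$ on $[1,\infty)$ and $\chi'$ even. Put $\ell=\tau^{1/3}$, $s=r^2-R^2$ and $\varphi=\chi(s/\ell)$. Since $(\cof\nabla^2v_\lambda)x=sx$,
$$\int\varphi L\hat V_3=-\int\frac s\ell\,\chi'\Big(\frac s\ell\Big)m(s)\,ds,\qquad m(s)=\int_0^{2\pi}x\cdot\nabla\hat V_3\,d\vartheta.$$
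The kernel is odd, and $|m(s)-m(0)|\le C|s|^{1/2}\|\hat V\|_{W^{2,2}(O_\rho)}$. By \eqref{eq:ring}, this integral is $o(\ell^{3/2})=o(\sqrt\tau)$. Also $\|\nabla^2\varphi\|_0\le C\ell^{-3/2}$, so that $\int\cof\nabla^2\varphi:E(\hat V)=o(\sqrt\tau)$.

The determinants $D(\hat V)$ converge to $D(V)$ as distributions, and by \eqref{eq:ring} they do not concentrate on $\partial B_R$. Testing \eqref{eq:gauss} with $\varphi$ therefore gives
\begin{equation}\label{eq:obs}
\varepsilon\Big(\int_{B_R}D(V)+o(1)\Big)+\eta\Big(\int_{B_R}f+o(1)\Big)=o(\sqrt\tau).
\end{equation}
Since $\nabla V=A\nabla\bar\phi$ with $A$ skew, we have, as in \eqref{eq:chris},
\begin{equation}\label{eq:Vk}
\nabla^2V_k=-\bar\gamma\big(\partial_kv_\lambda\nabla^2v+\partial_kv\,\nabla^2v_\lambda\big),\qquad k=1,2.
\end{equation}

{\bf 2.} In case (i), $D(V)=0$, $f=4$ and $\eta\ge\max\{\varepsilon,\sqrt\tau\}$. This contradicts \eqref{eq:obs}.

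In case (ii), $\varepsilon\ge\max\{\eta,\sqrt\tau\}$ and $f=0$. We have $Lv=0$, because
$$L(r^j\cos4\vartheta)=\big((j(j+2)-48)r^j-R^2(j^2-16)r^{j-2}\big)\cos4\vartheta.$$
By \eqref{eq:Vk}, $\nabla V_1$ and $\nabla V_2$ are constant along $\partial B_R$. On that circle $\nabla v=R^5(16\cos4\vartheta\,e_r-4\sin4\vartheta\,e_\vartheta)$. Hence
$$\int_{B_R}D(V)=\frac12\int_0^{2\pi}\nabla v\times\partial_\vartheta\nabla v\,d\vartheta=-120\pi R^{10}\neq0,$$
which again contradicts \eqref{eq:obs}.
\end{proof}

\section{An open set of shells without a bending limit: $\theta<\theta_*$}

A small perturbation destroys a planar parabolic curve. Theorem \ref{th:hat} thus leaves room for the bending model to hold on a residual set of shapes. We now describe a stable obstruction.

A direction $X$ is \emph{asymptotic} if $\nabla^2v_0(X,X)=0$. A \emph{trapping band} is an annulus $\mathcal A\subset\Omega$, with smooth coordinates $(s,y)\in\R/\mathbb Z\times[-2,2]$, such that:
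\begin{itemize}
\item $\det\nabla^2v_0<0$ on $\mathcal A$, and the asymptotic directions are $\partial_y$ and $X=\partial_s+\nu(s,y)\partial_y$;
\item $\nu(s,\pm1)=0$ and $\mu_\pm:=\mp\int_0^1\partial_y\nu(s,\pm1)\,ds>0$;
\item every orbit of $X$ in $\{|y|<1\}$ tends to $\{y=\pm1\}$ as $s\to\pm\infty$.
\end{itemize}

\begin{lemma}\label{lem:band}
The shapes having a trapping band form a nonempty $\mathcal C^3$-open set.
\end{lemma}

\begin{proof}
{\bf 1.} Let $c(s)$ be a positively oriented, unit speed, simple closed smooth curve in $\Omega$. Choose it U-shaped, so that the inner half-planes of two of its tangent lines are disjoint. Let $N=c'^\perp$ and $c''=\kappa N$. We claim that some smooth $k>0$ satisfies
$$\oint k\,c'=0,\qquad\oint k\,c\times c'=0.$$
Otherwise, by separation of convex sets, some nontrivial combination $p_0\cdot c'+t\,c\times c'$ is nonnegative. If $t=0$, it has mean zero and so vanishes identically, which is impossible. If $t\neq0$, then $(c-x_0)\times c'$ has one sign for some point $x_0$. Its integral is twice the enclosed area, so it is nonnegative. Then $x_0$ lies in all the inner half-planes, a contradiction.

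By the claim, the equations $p'=kN$ and $z'=p\cdot c'$ have periodic solutions. Near the curve set
$$v_0(c+yN)=z+y\,p\cdot N+t_1\kappa y^2+t_2\kappa y^3,$$
and extend $v_0$ smoothly to $\bar\Omega$. On the curve, $\nabla v_0=p$ and $\nabla^2v_0\,c'=kN$. Thus the curve is asymptotic, and $\det\nabla^2v_0=-k^2$ there.

{\bf 2.} The nearby asymptotic curves of the same family solve $dy/ds=\nu=\nu_1y+\nu_2y^2+\dots$, where
$$H_{ss}+2H_{sy}\nu+H_{yy}\nu^2=0,\qquad H=\nabla^2v_0.$$
The term $t_j\kappa y^{j+1}$ contributes $-(j+1)t_j\kappa^2y^j+O(y^{j+1})$ to the left hand side. It therefore adds $(j+1)t_j\kappa^2/(2k)$ to $\nu_j$ and does not affect lower coefficients. The return map $P$ satisfies
$$\log P'(0)=\oint\nu_1,\qquad P''(0)=2P'(0)\oint\nu_2\,e^{\int_0^s\nu_1}ds.$$
Choose $t_1$ so that $P'(0)=1$, and then $t_2$ so that $P''(0)<0$. Now increase $t_1$ slightly. Then $P$ has two consecutive fixed points $0<y_*\ll1$, with $P'(0)>1>P'(y_*)$.

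The other asymptotic family crosses a neighborhood of the curve. Redefining $s$ to be constant along that family, and reparametrizing $y$, we obtain a trapping band.

Finally, a $\mathcal C^3$-small change of a shape with a trapping band changes both direction fields, and the return map, by a $\mathcal C^1$-small amount. The two hyperbolic fixed points persist and no others appear between them. This proves openness.
\end{proof}

\begin{theorem}\label{th:open}
Let $v_0$ have a trapping band and let $0\le\alpha<1$. There is a dense set of $\epsilon_g\in\mathcal C^\infty(\bar\Omega,\R^{3\times3})$ such that, for every $\kappa_g$ and all $a,b$ with $a\le2b$ and $\alpha<a-b<\theta_*$,
$$\lim_{h\to0}h^{-2-2b}\inf I^h=+\infty.$$
\end{theorem}

Thus the $\Gamma$-limit is identically $+\infty$, although $\mathcal I(0)$ is finite. The proof, in Appendix C, tests \eqref{eq:gauss} with approximate Airy stress functions. They are carried by a thin strip that spirals from one closed asymptotic curve to the other. The main difficulty is to show that the quadratic term cannot balance the growth, even when $\varepsilon=\eta$.

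\section{The energy scaling}

The proofs of Theorems \ref{th:ae} and \ref{th:open} are unchanged if $\kappa_g$ is replaced by $h^c\kappa_g$ with $c>0$; the limit $\mathcal I$ then has $\kappa_g=0$. This identifies the energy beyond the threshold.

\begin{theorem}\label{th:scaling}
Let $1+\alpha<a<b+\theta_*$.
\begin{itemize}
\item[(i)] For the shapes $v_\lambda$ of Theorem \ref{th:ae} and all growth tensors, $\inf I^h\le h^{2a+1-\alpha-o(1)}$.
\item[(ii)] For the shapes and tensors $\epsilon_g$ of Theorem \ref{th:open}, $\inf I^h\ge h^{2a+1-\alpha+o(1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $b_*=a-\theta_*$. Then $\theta_*<b_*<b$ and $a<2b_*$. For $b'$ near $b_*$, write $h^b\kappa_g=h^{b'}(h^{b-b'}\kappa_g)$. If $b'<b_*$, Theorem \ref{th:ae} gives $\inf I^h\le Ch^{2+2b'}$. If $b'>b_*$, Theorem \ref{th:open} gives $\inf I^h\ge h^{2+2b'}$ for small $h$. Finally, $2+2b_*=2a+1-\alpha$.
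\end{proof}

Both parts apply to a dense subset of the shapes with a trapping band. For the spontaneous curvature of \cite{LMP}, that is $b=1$, the scaling $h^4$ and the bending limit persist for all $a>(3+\alpha)/2$. For $1+\alpha<a<(3+\alpha)/2$, the exponent $4$ is replaced by $2a+1-\alpha$ for such shapes and growth tensors.

\section{Discussion}

For $a\le2b$, which includes the von K\'arm\'an balance $a=2b$, the critical exponent is $\theta_*$ whether genericity is understood along the lines $v_\lambda$ or merely as density. When $\alpha=0$ and $a=2b$, it corresponds to the energy level $h^3$. The formal range $\theta>\alpha$ extends down to the level $h^2$.

Two questions are not settled. Our counterexamples at $\theta=\theta_*$, and those for $a>2b$, are rotationally symmetric. They suffice for the equivalence in Theorem \ref{th:main}, but in these two cases we do not know whether the bending model fails on an open set. Also, Theorem \ref{th:scaling} gives the energy exponent beyond the threshold only for $a>1+\alpha$, and it does not identify a limit functional there.

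\appendix

\section{Proof of Theorem \ref{th:liminf} and of Lemmas \ref{lem:down}, \ref{lem:up}}

We follow the method of \cite{FJM2,LMoP1,LMP}.

\medskip

{\bf 1. Rigidity.} By \cite[Theorem 3.1]{FJM1}, on a bounded Lipschitz domain
$$\min_{R\in SO(3)}\|\nabla u-R\|_0\le C\|\mathrm{dist}(\nabla u,SO(3))\|_0.$$
The constant is invariant under dilations and uniform over uniformly bi-Lipschitz images. On a cell of size $h$ around $x_0$ we have $q^h=q_0(x_0)+O(\delta h)$, because $a>b$. Apply the estimate to $u^h\circ q_0(x_0)^{-1}$ on each cell. Then mollify the rotations and project onto $SO(3)$, as in \cite[Theorem 6]{FJM2}; the projection is possible since $\delta\to0$.

With $F=(\nabla u^h)\circ\tilde\phi$, this yields $R\in W^{1,2}(\Omega,SO(3))$ such that
\begin{equation}\label{eq:rig}
\int_O\Big(\fint|F-Rq_0|^2dx_3+h^2|\nabla R|^2\Big)\le C\big(I^h(u^h;O_h)+\delta^2h^2|O_h|\big).
\end{equation}
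Here $O_h$ is the $Ch$-neighborhood of $O$ in $\Omega$. Put $B^h=\delta^{-1}(Rq_0-\Id)\nabla\phi$. Averaging $F(\nabla\phi+x_3\nabla\vec n)$ over $x_3$ gives
\begin{equation}\label{eq:VB}
|\nabla V^h-B^h|\le C\delta^{-1}\fint|F-Rq_0|\,dx_3.
\end{equation}
After a rigid motion, $\|R-\Id\|_1\le C\delta$. By \eqref{eq:VB}, this is automatic if $V^h$ is already bounded in $W^{1,2}$. Along a subsequence, $(R-\Id)/\delta\rightharpoonup A$ in $W^{1,2}$ with $A$ skew, and $V^h\to V$ in $W^{1,2}$ with $\nabla V=A\nabla\bar\phi$. In particular $v=V_3\in W^{2,2}$.

\medskip

{\bf 2. Proof of Lemma \ref{lem:down}.} We have $|\nabla B^h|\le C(1+\delta^{-1}|R-\Id|+\delta^{-1}|\nabla R|)$. Mollifying, both $\|\nabla^2\hat V\|_{L^2(O')}$ and $h^{-1}\|\nabla\hat V-B^h\|_{L^2(O')}$ are bounded by
$$C\big(\|\nabla B^h\|_{L^2(O'_h)}+h^{-1}\|\nabla V^h-B^h\|_{L^2(O'_h)}\big).$$
Moreover $\delta\nabla\hat V$ is uniformly bounded, and $\nabla(\phi+\delta\hat V)=Rq_0\nabla\phi+\delta(\nabla\hat V-B^h)$. By \eqref{eq:metric}, $\gamma|E(\hat V)|\le C|\nabla\hat V-B^h|$. The lemma now follows from \eqref{eq:rig} and \eqref{eq:VB}. Passing to the limit in \eqref{eq:gauss} gives $Lv=0$.

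\medskip

{\bf 3. The lower bound.} The quantity $\partial_k\bar\phi\cdot(\partial_jA)\partial_i\bar\phi$ is symmetric in $i,j$ and skew in $i,k$, so it vanishes. Thus $(\partial_jA)\partial_i\bar\phi$ is normal. Its third component is $\partial_{ij}v$, and so
\begin{equation}\label{eq:bend}
\partial_i\bar\phi\cdot(\partial_jA)\bar n=-\sqrt{\bar\omega}\,\partial_{ij}v.
\end{equation}
Set $x_3=ht$ and write $F=R(\Id+\delta hK^h)q^h$. By \eqref{eq:rig}, $K^h\rightharpoonup K$ in $L^2$ along a subsequence. Equality of mixed derivatives gives
$$\partial_t\big[(F-\Id)(\partial_j\phi+ht\,\partial_j\vec n)\big]=h\,\partial_j\big[(F-\Id)\vec n\big].$$
Divide by $\delta h$ and pass to the limit in distributions. The result is $A\partial_j\bar n+(\kappa_g+\partial_tK)\partial_j\bar\phi=\partial_j(A\bar n)$. By \eqref{eq:bend}, $\nabla\bar\phi^TK\nabla\bar\phi$ is affine in $t$, with slope $-\sqrt{\bar\omega}\nabla^2v-\nabla\bar\phi^T\kappa_g\nabla\bar\phi$.

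Expand $W$ on the set $\{|K^h|\le h^{-1/2}\}$ and use weak lower semicontinuity. This gives
$$\liminf\frac{I^h(u^h;O)}{\delta^2h^2}\ge\frac12\int_O\int_{-1/2}^{1/2}\mathcal Q_3(K)\sqrt{\bar\omega}\,dt\,dx\ge\mathcal I(v;O).$$

{\bf 4. Proof of Lemma \ref{lem:up}.} Extend $Y^h$ to $\R^2$ and mollify at scale $h$ with an even kernel. This changes $Y^h$ by $o(1)$ in $W^{2,2}$ and by $o(h)$ in $W^{1,2}$. It also gives $|\nabla Y^h|\le C|\log h|$ and $|\nabla^2Y^h|\le C/h$. The hypothesis on $E(Y^h)$ is preserved.

Let $y=\phi+\delta Y^h$. Let $T(x)$ be the matrix taking $q_0\nabla\phi$ and its unit normal to $\nabla y$ and its unit normal. It is a smooth function of these two matrices, equal to $\Id$ when they agree. Hence $T\to\Id$ uniformly, $|\nabla T|\le C\delta/h$, and $(T-\Id)/\delta$ converges in $W^{1,2}$ to some $A$ with $A\nabla\bar\phi=\nabla V$. By \eqref{eq:metric}, $\|T^TT-\Id\|_0=o(\delta h)$, so $A$ is skew.

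For smooth $d:\bar\Omega\to\R^3$ define
$$u^h\circ\tilde\phi=y+x_3Tq_0\vec n+\tfrac12\delta x_3^2d.$$
Then $u^h\to V_3$, and $F(q^h)^{-1}\to\Id$ uniformly. Moreover, in $L^2$ with respect to $(x,x_3/h)$,
$$F(q^h)^{-1}=T+\delta x_3K_d+o(\delta h),\qquad K_d=\big[(\partial_1A)\bar n,(\partial_2A)\bar n,d\big]\big[\nabla\bar\phi,\bar n\big]^{-1}-\kappa_g.$$
By frame indifference, $(\delta h)^{-2}I^h(u^h)\to\frac1{24}\int\mathcal Q_3(K_d)\sqrt{\bar\omega}$. By \eqref{eq:bend}, the infimum of this limit over $d$ is $\mathcal I(V_3)$. A diagonal argument ends the proof. \qed

\section{Proof of Theorem \ref{th:ae}}

Place $\bar\Omega$ inside a flat torus $\mathbb T$ and extend $v_0$ smoothly to $\mathbb T$. On $\Omega$, the operator $L_\lambda=L+\lambda\Delta$ is the one associated with $v_\lambda$. Let $P$ be the projection onto frequencies at most $\tau^{-1/2}$.

\begin{lemma}\label{lem:lin}
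For each $0<d<1$ there is a set $\mathcal N_d\subset\R$, with $\mathcal H^d(\mathcal N_d)=0$, such that the following holds. For $\lambda\notin\mathcal N_d$ and small $\tau$ there is a linear operator $\mathcal G=P\mathcal G$, defined on functions $g\in L^2(\mathbb T)$ of mean zero, such that
$$\|\mathcal Gg\|_2+\tau^{-1}\|L_\lambda\mathcal Gg-g\|_{-2}\le C_\lambda|\log\tau|^3\,\tau^{-1/(1+d)}\|g\|_0.$$
\end{lemma}

\begin{proof}
It suffices to treat $\tau=2^{-j}$. We work with complex functions of mean zero and take real parts at the end.

{\bf 1.} Let $\Lambda=(-\Delta)^{1/2}$. The operator $T=\Lambda^{-1}L\Lambda^{-1}$ is bounded and self-adjoint, and $L_\lambda=\Lambda(T-\lambda)\Lambda$. For $z=\lambda+iy$ with $y>0$, let $R=R(z)=(T-i\tau\Lambda^2-z)^{-1}$. Then $\|R\|\le1/y$, and
$$\operatorname{Im}\langle Rg,g\rangle=\tau\|\Lambda Rg\|_0^2+y\|Rg\|_0^2=\tau\|\Lambda R^*g\|_0^2+y\|R^*g\|_0^2.$$
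Put $J=\Lambda^{-1}P$ and $F(z)=\operatorname{Im}\operatorname{tr}(JRJ)$. Summing over an orthonormal basis gives
\begin{equation}\label{eq:res}
\tau\|\Lambda RJ\|^2\le F,\qquad y\|RJ\|^2\le F,\qquad y\|R^*J\|^2\le F.
\end{equation}
The function $F$ is nonnegative and harmonic, and $yF\le\operatorname{tr}J^2\le Cj$. It is therefore the Poisson integral of a measure $\mu_j$ of mass at most $Cj$.

Consider the set of $\lambda$ such that $\mu_j([\lambda-r,\lambda+r])>j^3r^d$ for some $r>0$. By Vitali's covering lemma, its $d$-dimensional Hausdorff content is at most $Cj^{-2}$. Let $\mathcal N_d$ be the upper limit of these sets as $j\to\infty$. Then $\mathcal H^d(\mathcal N_d)=0$. For $\lambda\notin\mathcal N_d$ and large $j$, a dyadic decomposition of the Poisson kernel gives
$$F(\lambda+iy)\le Cj^3y^{d-1}\qquad\forall y>0.$$

{\bf 2.} Let $\rho=\tau^{1/(1+d)}$. Put $w=\Lambda^{-1}R(\lambda+i\rho)Jg$ and $\mathcal Gg=Pw=JR(\lambda+i\rho)Jg$, and normalize $\|g\|_0=1$. By \eqref{eq:res}, $\|w\|_2\le Cj^{3/2}/\rho$.

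Also by \eqref{eq:res}, $\|\partial_y(JRJ)\|=\|JR^2J\|\le F/y$. Integrating over $y>\rho$ gives $\|Pw\|_0\le Cj^3\rho^{d-1}$. Further, $\|w-Pw\|_0\le C\tau\|w\|_2$ and $\|g-Pg\|_{-2}\le C\tau$. Since
$$L_\lambda w=Pg+i\rho\Lambda^2w+i\tau\Lambda^4w,$$
and $L_\lambda:L^2\to W^{-2,2}$ is bounded, we conclude that
$$\|L_\lambda Pw-g\|_{-2}\le C\big(\tau+\rho\|Pw\|_0+\tau\|w\|_2\big)\le Cj^3\tau/\rho.\qedhere$$
\end{proof}

Since $\theta>\theta_*$, we may fix a rational $d\in(0,1)$ with $d>(1-\theta)/(\theta-\alpha)$. For some $c>0$ we then have
\begin{equation}\label{eq:gap}
\varepsilon+\eta\le 2h^c\tau^{1/(1+d)}\le 2h^c\sqrt\tau.
\end{equation}
We construct recovery sequences for every $\lambda\notin\mathcal N_d$ such that $v_\lambda$ has no flat point. The theorem follows by taking the union of the sets $\mathcal N_d$ over all rational $d$, or their intersection over the admissible $d$.

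From now on all objects refer to the shape $v_\lambda$. We write $A\lessapprox B$ if $A\le C_\kappa h^{-\kappa}B$ for every $\kappa>0$.

\medskip

{\bf 1. A fixed point.} Let $v\in\mathcal V$ and extend it to $\tilde v\in W^{2,2}(\mathbb T)$. For $\zeta=P\zeta$ with $\|\zeta\|_2\le1$, put $z=P\tilde v+\zeta$ and
$$g=-\varepsilon\mathcal R(z)-\eta f^h\quad\text{in }\Omega.$$
Extend $g$ to $\mathbb T$ by the constant that makes its mean zero. On the range of $P$ we have $\|\nabla z\|_{L^\infty}\lessapprox\|z\|_2$. So the map $\zeta\mapsto\mathcal R(z)\in L^2(\Omega)$ has size and Lipschitz constant $\lessapprox1$.

By Lemma \ref{lem:lin} and \eqref{eq:gap}, the map $\zeta\mapsto\mathcal Gg$ is a contraction of the unit ball for small $h$. Its fixed point satisfies $\|\zeta\|_2\lessapprox h^c$, so $z\to\tilde v$ in $W^{2,2}$.

Let $r=L(z-\tilde v)-g$. Since $\|P\tilde v-\tilde v\|_0=o(\tau)$, we have $\|r\|_{-2}=o(\tau)$. Also $\|r\|_0\le C$, so $\|r\|_{-1}\le C\sqrt\tau$ by interpolation. As $L\tilde v=0$ in $\Omega$, we obtain on $\Omega$
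\begin{equation}\label{eq:z}
Lz+\varepsilon\mathcal R(z)+\eta f^h=r,\qquad\|r\|_{-2}=o(\tau),\qquad\|Lz\|_{-1}\le C\sqrt\tau.
\end{equation}
Moreover $\|z\|_3\le C\tau^{-1/2}$. Hence the function $z'$ of Lemma \ref{lem:nf} satisfies $\|z'\|_1\lessapprox1$ and $\|z'\|_2\lessapprox\tau^{-1/2}$.

\medskip

{\bf 2. In-plane corrections.} A Lipschitz domain has one linear extension operator that is bounded on all the spaces $W^{k,2}$, $k\in\mathbb Z$ \cite{Ry}. Given a symmetric field $B$ on $\Omega$, use it to extend $\cc B$ to $\mathbb T$ with mean zero, and solve $\Delta\psi=\cc B$. Since $\Omega$ is simply connected, $\psi\,\Id-B=\sym\nabla w$ for some $w$. Normalize $w$ by Korn's inequality and put $\mathcal KB=(\gamma w,0)$. For $k=0,1,2$,
\begin{equation}\label{eq:K}
\|\mathcal KB\|_{k+1}\le C\|B\|_k,\qquad\|B+e(\mathcal KB)\|_k\le C\|\cc B\|_{k-2}.
\end{equation}
Define
$$Y=ze_3+\mathcal Ke(ze_3),\qquad B=E(Y)+\varepsilon e(z'e_3),\qquad Y'=\varepsilon z'e_3+\mathcal KB.$$
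Then $Y$ converges in $W^{2,2}$ to a field with third component $v$. We have $\|Y\|_3\le C\tau^{-1/2}$, hence $\|\nabla Y\|_{L^\infty}\lessapprox1$. Also $\|e(Y)\|_1\le C\sqrt\tau$, by \eqref{eq:z} and \eqref{eq:K}. With \eqref{eq:gap}, this gives $\|B\|_0\le C\sqrt\tau$ and $\|B\|_1\to0$. Therefore
$$\|Y'\|_1\le C\sqrt\tau,\qquad\|Y'\|_2\to0.$$

{\bf 3. The remaining strain.} By \eqref{eq:gauss}, \eqref{eq:nf} and \eqref{eq:z},
$$-\cc B=r+\varepsilon\operatorname{div}\big((Lz)\Theta\nabla z\big)+\varepsilon\big(D(Y)-\mathcal D(z)\big).$$
For every $p>2$, multiplication by $\Theta\nabla z$ has norm at most $C_p\|z\|_{W^{2,p}}$ on $W_0^{1,2}$, and hence on its dual. Taking $p$ close to $2$, the second term is $\lessapprox\varepsilon\sqrt\tau$ in $W^{-2,2}$. So is the third, by \eqref{eq:DD} and the embedding $L^1\subset W^{-2,2}$. Thus $\|\cc B\|_{-2}=o(\tau)$ by \eqref{eq:gap}. Finally,
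$$E(Y+Y')=\big(B+e(\mathcal KB)\big)+\varepsilon\sym(\nabla Y^T\nabla Y')+\tfrac\varepsilon2\nabla Y'^T\nabla Y'.$$
The first term is $o(\tau)$ in $L^2$ by \eqref{eq:K}. The other two are $\lessapprox\varepsilon\sqrt\tau$, since $\|\nabla Y'\|_{L^4}^2\le C\|Y'\|_1\|Y'\|_2$. Lemma \ref{lem:up} applies to $Y+Y'$. \qed

\section{Proof of Theorem \ref{th:open}}

Norms are taken over the band. The constants $C_M$, $C_N$ depend only on $v_0$ and on the indicated integer.

\medskip

{\bf 1. The operator and the flow.} Let $\varrho=|\det\nabla^2v_0|^{1/4}$, and let $\xi$ be a local first integral of $X$. We have $Lz=\operatorname{div}(\cof\nabla^2v_0\,\nabla z)$. In two dimensions, a change of variables preserves the determinant of the coefficient matrix of the associated quadratic form. The covectors $ds$ and $d\xi$ are null for this matrix. Hence
\begin{equation}\label{eq:mout}
\begin{split}
Lz\,dx&=\pm\big(\partial_s(\varrho^2\partial_\xi z)+\partial_\xi(\varrho^2\partial_sz)\big)\,ds\,d\xi\\
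&=\pm2\varrho\,\big(\partial_s\partial_\xi-Q\,\partial_\xi y\big)(\varrho z)\,ds\,d\xi
=\pm2\varrho\,(\partial_yX-Q)(\varrho z)\,ds\,dy,
\end{split}
\end{equation}
where $Q=(\partial_yX\varrho)/\varrho$ is smooth on $\mathcal A$.

Write the flow of $X$ as $\Psi_t(s,y)=(s+t,Y)$. Then $\partial_yY=\exp\int_0^t(\partial_y\nu)\circ\Psi_{t'}\,dt'$. On compact subsets of the basin of $\{y=\pm1\}$, orbits converge exponentially as $t\to\pm\infty$. Differentiating the formula inductively, we obtain there, for $\pm t\ge0$,
\begin{equation}\label{eq:flow}
\partial_yY\ge ce^{-\mu_\pm|t|},\qquad|\partial_t^i\partial_y^{j+1}Y|\le C_{ij}e^{-\mu_\pm|t|}.
\end{equation}

{\bf 2. Approximate solutions are smooth across the band.} We claim that there is a neighborhood of $\{|y|\le1\}$ on which, for every $N$, each smooth $z$ splits as
\begin{equation}\label{eq:split}
z=z^\sharp+z^\flat,\qquad\sum_{j\le N}\|\partial_y^jz^\sharp\|_0\le C_N\|z\|_0,\qquad\|z^\flat\|_0\le C_N\|Lz\|_0.
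\end{equation}
Take a forward invariant collar of $\{y=1\}$, bounded by two smooth graphs, and flow its lower boundary backward for a long time. This gives a compact, forward invariant region $\mathcal A_+$ in the basin of $\{y=1\}$. Its interior and a backward invariant collar $\mathcal A_-$ of $\{y=-1\}$ cover $\{|y|\le1\}$. By a partition of unity and symmetry, it suffices to argue on $\mathcal A_+$.

Let $\mathcal H^N$ be the space of functions on $\mathcal A_+$ with $N$ derivatives in $y$ in $L^2$. By \eqref{eq:mout}, $u=\varrho z$ satisfies
$$(X+\partial_y\nu)\partial_yu=Qu+g,\qquad|g|\le C|Lz|.$$
Integrating along the flow, and using $\partial_yY\to0$, we get
$$\partial_yu=-\int_0^\infty\partial_yY\,(Qu+g)\circ\Psi_t\,dt.$$
By \eqref{eq:flow}, the operator $k\mapsto\partial_yY\,k\circ\Psi_t$ has norm at most $C_Ne^{-\mu_+t/2}$ on $\mathcal H^N$. Hence $u=u_0(s)+\mathcal S(Qu+g)$, where $u_0$ is the mean of $u$ in $y$, and $\mathcal S:\mathcal H^N\to\mathcal H^{N+1}$ is bounded for every $N\geq0$. Iterating,
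$$u=\Big[(\mathcal SQ)^Nu+\sum_{i<N}(\mathcal SQ)^iu_0\Big]+\sum_{i<N}(\mathcal SQ)^i\mathcal Sg.$$
This proves \eqref{eq:split}.

\medskip

{\bf 3. The test functions.} For small $\xi_0$, the map $(s,\xi)\mapsto\Psi_s(0,\xi)$ embeds $\R\times(0,\xi_0)$ as a spiral strip in $\{|y|<1\}$. In these coordinates $X=\partial_s$. Put $m(s)=e^{-\mu_\pm|s|}$ for $\pm s\ge0$. By \eqref{eq:flow}, $\partial_\xi y$ is comparable to $m$, and all derivatives of $\partial_\xi y$ and of $\tilde Q=Q\,\partial_\xi y$ are $O(m)$.

Define amplitudes by
$$a_0=1,\qquad\partial_sa_{i+1}=(\tilde Q-\partial_s\partial_\xi)a_i,\qquad a_{i+1}(0,\xi)=0.$$
By induction, $a_i$ and all its derivatives are bounded, while $\partial_sa_i$ and all its derivatives are $O(m)$. Fix a nonzero $g_0\in\mathcal C_c^\infty(1,2)$. For an integer $M\ge1$ and $n>2/\xi_0$, set
$$G_i(\xi)=n^{-M}\partial_\xi^{M-i}\big[g_0(n\xi)\big],\qquad\Phi=\sum_{i=0}^Ma_iG_i,\qquad\varphi=\Phi/\varrho.$$
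Then $|G_i|\le C_Mn^{-i}$ and $G_{i+1}'=G_i$. The sum telescopes, and
\begin{equation}\label{eq:wkb}
(\partial_s\partial_\xi-\tilde Q)\Phi=-(\partial_sa_{M+1})G_M.
\end{equation}

For $0<\ell\le1/n$, let $\chi_\ell(s)$ equal $1$ on the interval $\{m\ge n\ell\}$ and vanish at distance $1$ from it, with uniformly bounded derivatives. Put $\varphi_\ell=\chi_\ell\varphi$, a smooth function with compact support in $\{|y|<1\}$. At parameter $s$ the support has width comparable to $m(s)/n$, and each derivative in $x$ costs a factor $n/m(s)$. Summing geometric series gives
\begin{equation}\label{eq:size}
\begin{gathered}
\|\nabla^k\varphi_\ell\|_{L^\infty}\le C_M\ell^{-k}\quad(k=0,1,2),\qquad\|\varphi_\ell\|_k\le C_M\ell^{1/2-k}\quad(k=1,2),\\
|\{\varphi_\ell\ne\varphi\}|\le C\ell.
\end{gathered}
\end{equation}
We also have
\begin{align}
\Big|\int\varphi_\ell\,X^i\psi\,dx\Big|&\le C_Mn^{-M}\sum_{j\le M}\|\partial_y^j\psi\|_{L^1}&&(i=0,1,2),\label{eq:mom}\\
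\Big|\int\psi\,L\varphi_\ell\,dx\Big|&\le C_M\big(\ell^{k-1/2}+n^{-M}\big)\|\psi\|_k&&(k=1,2).\label{eq:quasi}
\end{align}
For \eqref{eq:mom}, integrate by parts $i$ times in $s$. Then move all $\xi$-derivatives off $g_0(n\xi)$. The resulting coefficients are $O(m)$, and $m\,ds\,d\xi$ is comparable to $dx$.

For \eqref{eq:quasi}, use \eqref{eq:mout}. The right hand side of \eqref{eq:wkb} contributes at most $C_Mn^{-M}\|\psi\|_{L^1}$. The cutoff contributes, up to a factor $\pm2$,
$$\iint\chi_\ell'\,\varrho\psi\,\partial_\xi\Phi\,ds\,d\xi=-\iint\chi_\ell'\,\Phi\,\partial_y(\varrho\psi)\,ds\,dy.$$
Where $\chi_\ell'\ne0$, the function $\Phi$ is bounded and is supported in a $y$-interval of length $C\ell$. This gives the case $k=1$. For $k=2$, subtract from $\partial_y(\varrho\psi)$ its value at one point of that interval. The difference contributes $C_M\ell^{3/2}\|\psi\|_2$. The constant is controlled by $|\int\Phi\,dy|\le C_Mn^{-M}$, which follows by the same integration by parts as \eqref{eq:mom}.

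\medskip

{\bf 4. Consequences of an energy bound.} Suppose that $I^h(u^h)\le C\delta^2h^2$ along a sequence $h\to0$. We shall prove that, along a subsequence, for all $M$ and all $2/\xi_0<n\le\eta^{-1/20}$,
\begin{equation}\label{eq:key}
\Big|\int\varphi f\,dx\Big|\le C\,C_M\big(\eta^c+\eta^{-1}n^{-M}\big).
\end{equation}
Here $C$ and $c>0$ do not depend on $M$, $n$ or $h$. We write $\lesssim$ for inequalities with a constant of the form $C\,C_M$.

The assumptions on the exponents give $\varepsilon\le\eta$, and $\tau\le\eta^{2+\kappa}$ for some $0<\kappa\le1/10$. By Theorem \ref{th:liminf} and Lemma \ref{lem:down}, on a neighborhood of the band we have $\|\hat V\|_2\le C$ and $\|E(\hat V)\|_0\le C\eta^{2+\kappa}$. Introduce three scales,
$$\sigma=\eta^{3/4},\qquad\ell=\eta^{(2+\kappa)/3}\ge\eta^{7/10},\qquad\ell'=\eta^{1/20}.$$
Test \eqref{eq:gauss} with $\varphi_\ell$ and divide by $\eta$. By \eqref{eq:size} and \eqref{eq:quasi},
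\begin{equation}\label{eq:test}
\Big|\int\varphi_\ell f^h\Big|\lesssim\eta^{\kappa/2}+\eta^{-1}n^{-M}+\Big|\int\varphi_\ell D(\hat V)\Big|.
\end{equation}

Let $Z$ be the mollification of $\hat V$ at scale $\sigma$, and let $z=Z_3$. Then $\|Z\|_2\le C$ and $\|\nabla z\|_{L^\infty}\le C|\log\eta|$. Mollification commutes with $e$ up to an error $O(\sigma)$ in $W^{1,2}$, and with $L$ up to an error $O(\sigma)$ in $L^2$. The field $\nabla\hat V^T\nabla\hat V$ is bounded in $W^{1,3/2}$. So the definition of $E$ gives
$$\|e(Z)\|_1\le C\big(\sigma+\eta^2\sigma^{-1}+\eta\sigma^{-1/3}\big)\le C\eta^{3/4}.$$
Mollifying \eqref{eq:gauss}, we find $Lz=p_1+p_2$, where
\begin{equation}\label{eq:Lz}
\|p_1\|_0\le C(\sigma+\eta^2\sigma^{-2})\le C\eta^{1/2},\qquad\|p_2\|_{L^1}\le C\eta,\qquad\|p_2\|_0\le C\eta^{1/4}.
\end{equation}
Next, $2(\det\nabla^2\hat V_k-\det\nabla^2Z_k)=\operatorname{div}\big(\cof\nabla^2(\hat V_k+Z_k)\nabla(\hat V_k-Z_k)\big)$. Together with \eqref{eq:DD}, this yields
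\begin{equation}\label{eq:moll}
\Big|\int\varphi_\ell\big(D(\hat V)-\mathcal D(z)\big)\Big|\lesssim\sigma/\ell+\eta^{3/4}\lesssim\eta^{1/20}.
\end{equation}

{\bf 5. The quadratic term.} We treat the thin ends of the spiral and its middle separately.

For the ends, test \eqref{eq:nf} with $\varphi_\ell-\varphi_{\ell'}$. We have $\|z'\|_1+\|\mathcal R(z)\|_0\le C|\log\eta|$. Estimate the term $Lz'$ by \eqref{eq:quasi} with $k=1$, and the other two terms by \eqref{eq:Lz} and \eqref{eq:size}. This gives
\begin{equation}\label{eq:ends}
\begin{split}
\Big|\int(\varphi_\ell-\varphi_{\ell'})\mathcal D(z)\Big|&\lesssim|\log\eta|\big(\ell'^{1/2}+n^{-M}+\eta^{1/2}\ell^{-1/2}+\eta\ell^{-1}\big)\\
&\lesssim|\log\eta|\big(\eta^{1/40}+n^{-M}\big).
\end{split}
\end{equation}

For the middle, apply \eqref{eq:split} with $N=2M+6$, noting that $\|Lz\|_0\le C\eta^{1/4}$. Let $\tilde z$ be the product of $z$ with a cutoff in $y$ that equals $1$ near $\{|y|\le1\}$ and is supported where \eqref{eq:split} holds. Let $\Pi_k$ be the projection onto $y$-frequencies at most $k$. For $k\ge1$ we have $\|\tilde z-\Pi_k\tilde z\|_0\lesssim k^{-N}+\eta^{1/4}$. Interpolating with the $W^{2,2}$ bound gives
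$$\|\tilde z-\Pi_k\tilde z\|_1\lesssim k^{-N/2}+\eta^{1/8}.$$
Put $z_1=\Pi_k\tilde z$ with $k=\eta^{-1/(4N)}$. Summing over dyadic frequencies,
$$\|\tilde z-z_1\|_1\lesssim\eta^{1/8},\qquad\|\partial_y^jz_1\|_1\lesssim1\quad(j\le M+2).$$

Now $\det\nabla^2z=-\frac12\cc(\nabla z\otimes\nabla z)$, and each product $\partial_iz\,\partial_{jk}z$ is a combination of first derivatives of $\nabla z\otimes\nabla z$. Hence
$$\mathcal D(z)=\sum_{i+j\le2}X^i\partial_y^j\,k_{ij}(\nabla z),$$
where the $k_{ij}$ are quadratic forms whose coefficients are smooth, uniformly in $\gamma$. Apply \eqref{eq:mom} to $\mathcal D(z_1)$, and \eqref{eq:size} to $\mathcal D(z)-\mathcal D(z_1)$. We obtain
\begin{equation}\label{eq:middle}
\Big|\int\varphi_{\ell'}\mathcal D(z)\Big|\lesssim n^{-M}+\ell'^{-2}\eta^{1/8}=n^{-M}+\eta^{1/40}.
\end{equation}
Finally, $|\int\varphi f-\int\varphi_\ell f^h|\lesssim\ell+h^c$. Combining this with \eqref{eq:test}, \eqref{eq:moll}, \eqref{eq:ends} and \eqref{eq:middle} proves \eqref{eq:key}.

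\medskip

{\bf 6. The choice of growth.} Let $n_j=2^j$ and $M_j=d_j^2$, where the integers $d_j\to\infty$ satisfy $d_{j+1}-d_j\in\{0,1\}$. Let $\varphi^j$ be the function $\varphi$ with parameters $(n_j,M_j)$. Fix a nonzero $0\le\chi\in\mathcal C_c^\infty(-1/4,1/4)$, and define on the spiral strip
$$\psi_j=\chi(s)\,g_0^{(M_j)}(n_j\xi).$$
The intervals $(1/n_j,2/n_j)$ are disjoint, so $\int\varphi^i\psi_j=0$ for $i\neq j$. Recall that $\Phi=g_0^{(M)}(n\xi)+O(C_M/n)$. If $d_j$ grows slowly enough, then for all large $j$
$$C_{M_j}\le n_j,\qquad\int\varphi^j\psi_j\,dx\ge n_j^{-2},\qquad\|\psi_j\|_{\mathcal C^k}\le n_j^{k+1}\quad(k\le d_j).$$

Start from any smooth $\epsilon_g$, with its function $f$. Put
$$f_1=\sum_{j\ge j_0}\pm\,n_j^{-d_j}\psi_j,$$
where the $j$-th sign is that of $\int\varphi^jf$ (either sign if this is zero). The series converges in $\mathcal C^\infty$, and its sum tends to $0$ in $\mathcal C^\infty$ as $j_0\to\infty$. Let $\psi$ be the Newtonian potential of $f_1$, and replace $\epsilon_g$ by $\epsilon_g+\psi\operatorname{diag}(1,1,0)$. This is an arbitrarily small change, independent of $a$, $b$ and $\kappa_g$. It replaces $f$ by $f+f_1$, so the new $f$ satisfies
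$$\Big|\int\varphi^jf\Big|\ge n_j^{-d_j-2}\qquad\forall j\ge j_0.$$

Suppose that, for this growth tensor, $h^{-2-2b}\inf I^h$ is bounded along some sequence $h\to0$. Let $j$ be the least index with $n_j^{M_j}\ge\eta^{-2}$. The ratio of consecutive numbers $jM_j$ tends to $1$, so $n_j^{M_j}\le\eta^{-3}$ for small $h$. Hence
$$n_j^{d_j+3}\le\eta^{-3(d_j+3)/d_j^2}=\eta^{-o(1)}.$$
In particular \eqref{eq:key} applies, and it gives $1\le Cn_j^{d_j+3}(\eta^c+\eta)\to0$. This contradiction proves the theorem. \qed

\end{document}
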